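# No Stepsize Rule Gives Gradient Descent Nesterov's Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each horizon $n$ we construct one smooth convex function on which gradient descent has error $\Omega(n^{-2+\delta})$ for *every* sequence of real stepsizes. Here $\delta>0$ is an absolute constant. For condition number $\kappa$, the corresponding lower bound is $\Omega(\kappa^{1/2+\delta}\log(1/\varepsilon))$ iterations. Thus no stepsize rule matches Nesterov's dimension-free rates, even if it is adaptive, randomized, or given full knowledge of the function. Such a separation was previously known only for predetermined deterministic schedules.

## 1. The problem and the result

Can gradient descent (GD),

$$x_k=x_{k-1}-h_k\nabla f(x_{k-1}),$$

match momentum through its stepsizes alone? On smooth convex functions, Nesterov's method [3] has error $O(n^{-2})$. With condition number $\kappa$, it needs $O(\sqrt\kappa\log(1/\varepsilon))$ steps. Both rates are optimal among first-order methods [4].

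### Previous results

Stepsizes alone do achieve the optimal rate in several settings:

- Chebyshev steps do so on quadratics (Young [5]).
- Random steps do so, almost surely and asymptotically, on separable strongly convex functions. This is due to Altschuler and Parrilo [11], who ask what happens without separability.
- For nonconvex functions with Lipschitz gradient and Hessian, recent stepsize rules reach or nearly reach the optimal complexity [12].

For general smooth convex functions, the case of *predetermined deterministic* schedules is settled. Put $\rho=\log_2(1+\sqrt2)$. Silver stepsizes give the rates $n^{-\rho}$ and $\kappa^{1/\rho}\log(1/\varepsilon)$ [6]; see also [7]. Following Ma and Chen [8], Ye and Liu [9] and others, Jeong and Hong [10] proved that these rates are sharp.

Those lower bounds choose the function after seeing the schedule. They do not cover line searches, Polyak or Barzilai–Borwein steps, or random steps. To my knowledge, the best lower bounds for general adaptive or randomized rules have remained the classical $\Omega(n^{-2})$ and $\Omega(\sqrt\kappa\log(1/\varepsilon))$. These leave full acceleration possible.

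### New result

We choose the function first.

**Theorem 1.** There are absolute constants $\delta\in(0,1/6)$ and $C_0$ with the following property. For every $n\ge1$ and $\kappa\ge12$, there are a finite $d$, a unit vector $x_0\in\mathbb R^d$, and a $1$-smooth, $1/\kappa$-strongly convex $f:\mathbb R^d\to\mathbb R$ minimized at $0$, such that **for all** $(h_1,\dots,h_n)\in\mathbb R^n$,

$$\|x_n\|^2\ \ge\ \tfrac18\exp\!\big(-C_0\,n\,\kappa^{-1/2-\delta}\big).$$

**Corollary 2.**

(a) For every $n$ there are a finite-dimensional $1$-smooth convex $f$ and a point $x_0$ at distance $1$ from its minimizer such that, for all real stepsizes,

$$\min_{k\le n}\,\big(f(x_k)-\min f\big)\ \ge\ c_0\,n^{-2+\delta}.$$

Here $c_0>0$ is absolute.

(b) For every $\kappa\ge12$ there are a $1$-smooth, $1/\kappa$-strongly convex $f$ on $\ell^2$, minimized at $0$, and a point $x_0$ such that every infinite stepsize sequence satisfies

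$$\liminf_{n\to\infty}\|x_n\|^{2/n}\ \ge\ \exp(-C_0\kappa^{-1/2-\delta}).$$

These bounds hold for every sequence, so they hold on every run of every stepsize rule.

**Scope.** The constant $\delta$ is very small, and we do not determine the optimal exponent. For predetermined deterministic schedules, [10] is stronger. Our dimension is at least exponential in $n$. The theorem therefore rules out dimension-free guarantees such as Nesterov's, but not dimension-dependent ones.

### The idea

Zhang, Koppel, Zhu and Başar [1], building on [2], escape saddle points with occasional enlarged steps. The gradient always has a component in an escape direction. An enlarged step amplifies that component, while the cumulative error from the intervening small steps stays controlled.

In our construction, a similar effect works against the optimizer. On a quadratic of curvature $\lambda$, a step $h\approx1/\lambda$ almost annihilates the iterate. Relative to what remains, it is an enormously enlarged step on any perturbation of the quadratic. We design a perturbation that uses such a step to escape into a fresh coordinate (§2–3).

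The perturbation must anticipate when these steps occur. We guess this using random words of geometric length, and place all guesses in one orthogonal sum. The gain from escaping exceeds the cost of guessing (§4). Finally, we average over $\lambda$. Quadratics are exactly critical at exponent $1/2$, so the extra gain moves the exponent (§5).

The chain in §2 adapts that of Carmon, Duchi, Hinder and Sidford [13]. Logarithmic averaging over curvatures is classical; see [11]. The proof is self-contained.

**Conventions.** Let $M$ be a sufficiently large absolute integer, and set

$$R=M^9,\qquad K=M^{15},\qquad Q=M^{75},\qquad \eta=\frac1{100M},\qquad \delta=M^{-85}.$$

The letters $c,C$ denote positive absolute constants **independent of $M$**.

## 2. Perturbed quadratics

### A chain

Fix three smooth functions on $\mathbb R$:

- $\alpha$ is nondecreasing, equals $0$ on $(-\infty,\frac12]$, and equals $1$ on $[1,\infty)$.
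- $\phi$ is nonnegative and nondecreasing, with $\phi'=20$ on $[-1,1]$ and $\phi'=0$ outside $(-2,2)$.
- $\gamma$ takes values in $[0,1]$, equals $0$ on $[-4,4]$, and equals $1$ outside $(-5,5)$.

For a *gate* $\theta\in[0,1]$ and $z\in\mathbb R^D$, let

$$H(\theta,z)=\theta\phi(z_1)+\sum_{i=2}^D\big[\alpha(z_{i-1})\phi(z_i)-\alpha(-z_{i-1})\phi(-z_i)\big].$$

Every term of $\partial_iH=\partial H/\partial z_i$ is nonnegative. Direct differentiation gives the following, for some absolute integer $A$.

- **(H1)** $0\le\partial_iH\le A$, and $\partial_iH=0$ if $|z_i|\ge2$.
- **(H2)** If $\theta=1$, $|z_i|\le1$, and either $i=1$ or $|z_{i-1}|\ge1$, then $\partial_iH\ge20$.
- **(H3)** If $i\ge2$, $z_i=0$ and $|z_{i-1}|\le\frac12$, then $\partial_iH=0$. Also $H(0,0)=0$ and $\nabla_zH(0,0)=0$.
- **(H4)** $|H|+|\langle z,\nabla_zH\rangle|\le CD$ and $|\partial_\theta H|\le C$. The Hessian in $(\theta,z)$ is tridiagonal and has norm at most $C$.

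### Labels

Put $D_j=10AK^j$ and $\ell_j=K^{-2j}$. A *label* of length $r\ge0$ is a tuple $m=(m_1,\dots,m_r)$ of integers with $1\le m_j\le D_j$. Its space is

$$V_m=\mathbb R\oplus\mathbb R^{D_1}\oplus\dots\oplus\mathbb R^{D_r}.$$

For $v=(v^0,\dots,v^r)\in V_m$, write $z^j=v^j/\ell_j$ for $j\ge1$. Define

$$\Psi_m(v)=\eta\,\theta_0v^0+\sum_{j=1}^r\ell_j^2H(\theta_j,z^j),\qquad \theta_r=1,\quad \theta_{j-1}=\gamma(z^j_{m_j}).\tag{1}$$

So the weakest block, block $r$, is always on. Coordinate $m_j$ of block $j$ switches on block $j-1$. The last to be switched on is the escape coordinate $v^0$.

On $\|v\|\le1$,

$$|\Psi_m|+\|\nabla\Psi_m\|+\|\nabla^2\Psi_m\|\le CK^4.\tag{2}$$

Indeed, the first term of (1) has $C^2$ norm at most $C\ell_1^{-2}=CK^4$. The $j$th summand has size at most $C\ell_j^2D_j$ and gradient at most $C(\ell_j\sqrt{D_j}+\ell_j^2/\ell_{j+1})$. These bounds sum over $j$ to at most $C$. Its Hessian has norm at most $C\ell_j^2/\ell_{j+1}^2=CK^4$. Summands of the same parity involve disjoint variables, so (2) follows.

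### Words

A *word* is a sequence $\omega=(m^1,\dots,m^E)$ of $E\ge0$ labels. Its space consists of the vectors

$$y=(s_0,u_1,\dots,u_E)\in\mathbb R\oplus V_{m^1}\oplus\dots\oplus V_{m^E}.$$

For $e\ge1$, let $s_e=u_e^0$ be the escape coordinate of $u_e$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,\frac1{16}]$ and to $0$ on $[\frac14,\infty)$. Define

$$\Pi_\omega(y)=\sum_{e=1}^E\chi\!\left(\frac{\|y\|^2}{s_{e-1}^2}-1\right)s_{e-1}^2\,\Psi_{m^e}\!\left(\frac{u_e}{s_{e-1}}\right),\qquad g_\omega(y)=\frac{\|y\|^2}2+\frac{\Pi_\omega(y)}Q .$$

A term is taken to be zero when $s_{e-1}=0$.

**Lemma 3.** The function $g_\omega$ is $\frac12$-strongly convex and $\frac32$-smooth. Moreover, $g_\omega(ty)=t^2g_\omega(y)$ for all real $t$.

*Proof.* Homogeneity is clear. Term $e$ is supported in the cone $s_{e-1}^2\ge\frac45\|y\|^2$, and these cones meet only at $0$.

Each term has the form $s^2F(\zeta)$, where $\zeta$ lists the other coordinates divided by $s$. The function $F$ is supported in $\|\zeta\|\le\frac12$ and has $C^2$ norm at most $CK^4$, by (2). The Hessian of this term has blocks

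$$\nabla^2F,\qquad \nabla F-\nabla^2F\,\zeta,\qquad 2F-2\langle\zeta,\nabla F\rangle+\langle\zeta,\nabla^2F\,\zeta\rangle .$$

So $\|\nabla^2\Pi_\omega\|\le CK^4$ away from $0$. By homogeneity, $\Pi_\omega$ is $C^1$ at $0$. Hence $\nabla\Pi_\omega/Q$ has Lipschitz constant at most $CK^4/Q=C/K\le\frac12$. ∎

### Normalized dynamics

Run GD on $g_\omega$ with stepsizes $t_k\ne1$, and put

$$\beta_k=\frac{t_k}{Q(t_k-1)},\qquad b_k=|\beta_k|.$$

By homogeneity, $x_k=\big(\prod_{i\le k}(1-t_i)\big)\,y(k)$, where $y(0)=x_0$ and

$$y(k)=y(k-1)+\beta_k\nabla\Pi_\omega(y(k-1)).\tag{3}$$

Growth of $y$ is the gain over the pure quadratic. A step with $t_k$ near $1$ is an enlarged step in (3).

## 3. One escape

For $1\le e\le E+1$, call $y$ *ready for epoch $e$* if

- $s_{e-1}\ne0$,
- $u_i=0$ for all $i\ge e$, and
- the coordinates other than $s_{e-1}$ have total Euclidean norm at most $|s_{e-1}|/8$.

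**Lemma 4.** Consider steps $\beta_1,\dots,\beta_N$ and integers $0=N_{r+1}<N_r<\dots<N_0=N$, where $r\ge0$. Assume:

(a) $b_N\ge R$, and $b_{N_j}\ge1$ for $1\le j\le r$;

(b) $\sum_{N_1<k<N}b_k\le M$;

(c) $\sum_{N_{j+1}<k<N}b_k\le3K^j$ for $1\le j\le r$.

Then there is a label $m$ of length $r$ with the following property. In any word with $m^e=m$, these steps of (3) take every point ready for epoch $e$ to a point ready for epoch $e+1$. The final $|s_e|$ is at least $R/(200M)$ times the initial $|s_{e-1}|$.

*Proof.* Write $s=s_{e-1}$, $u=u_e$ and $v=u/s$. By homogeneity we may assume $s(0)=1$. Readiness gives $u(0)=0$.

We first study an idealized process that does not depend on $m$. Let $\Psi^{(k)}$ be (1) with each gate $\theta_j$ replaced by the constant $\mathbf 1[k>N_{j+1}]$. Step $k$ of this process is

$$s\leftarrow s+\beta_ks\,\xi_k,\qquad u\leftarrow u+\beta_ks\,\nabla\Psi^{(k)}(v),\qquad \xi_k=2\Psi^{(k)}(v)-\langle v,\nabla\Psi^{(k)}(v)\rangle.\tag{4}$$

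All right-hand sides are evaluated at time $k-1$, and all other coordinates stay fixed. The update (4) equals (3) whenever the cutoff of term $e$ is locally $1$ and the true gates are locally equal to these constants.

*Step 1: $|s(k)-1|\le0.1$ for all $k<N$.*

Argue by induction on $k$. As long as the bound has held, (b) gives $|u^0|\le1.1\eta M=0.011$ before time $N$. Hence $|v^0|\le1/50$. By (H3), block $j$ is zero through time $N_{j+1}$. So (H4) gives

$$|\xi_k|\le\frac\eta{50}\mathbf 1[k>N_1]+C\sum_{j=1}^rK^{-3j}\,\mathbf 1[k>N_{j+1}].\tag{5}$$

For $k<N$, assumptions (b) and (c) now yield

$$|s(k)-1|\le1.1\sum_{i\le k}b_i|\xi_i|\le1.1\Big(\frac1{5000}+C\sum_{j\ge1}K^{-2j}\Big)<0.1 .$$

This closes the induction. It also shows that (5) holds for $k=N$.

*Step 2: before time $N$, at most $9AK^j$ coordinates of $z^j$ ever exceed $\frac12$ in absolute value.*

Let $\sigma_i$ be the first time at which $|z_i^j|>\frac12$, and put $\sigma_0=N_{j+1}$. By (H3), coordinate $i$ is zero through time $\sigma_{i-1}$. If $\sigma_i<N$, then $|u_i^j(\sigma_i)|>0.45\ell_j$.

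Step $k$ moves $u_i^j$ by at most $1.1A\ell_jb_k$. Therefore

$$\sum_{\sigma_{i-1}<k\le\sigma_i}b_k\ge\frac1{3A},$$

and (c) gives the claim.

*Step 3: the choice of the label.*

Let $m_j$ be the least $i$ such that $|z_i^j|<1$ at time $N_j-1$. It exists by Step 2, since $D_j=10AK^j$.

Suppose a coordinate has $|z_i^j|\ge3$ at some time before $N$. Then $|u_i^j|\ge2.7\ell_j$. By Step 1 and (H1), $u_i^j$ never moves again, and $|z_i^j|>2$ at all later times before $N$. It follows that $|z^j_{m_j}|<3$ at all times before $N_j$.

At step $N_j$, (H2) and (a) give

$$|u^j_{m_j}(N_j)|\ge(0.9\cdot20-1.1)\ell_j .$$

This coordinate then stays fixed, so $|z^j_{m_j}|>5$ at times $N_j,\dots,N-1$.

Consequently, at the point where step $k\le N$ is evaluated, the true gate $\theta_{j-1}$ is locally constant and equals $\mathbf 1[k>N_j]$. This is its idealized value.

*Step 4: the idealized process is the true one.*

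Before time $N$, (H1) and (c) give

$$\|u^j\|\le1.1A\ell_j\sqrt{D_j}\cdot3K^j\le CK^{-j/2}\qquad(j\ge1).$$

So the coordinates other than $s$ have norm at most

$$\tfrac18+0.011+CK^{-1/2}<0.2<s/4 .$$

Thus the cutoff of term $e$ is locally $1$, and the other terms vanish locally. Together with Step 3, this shows that (3) and (4) agree for all $N$ steps.

*Step 5: the escape.*

Put $b=b_N$, so that $\eta b\ge M^8/100$. After the last step,

$$|s_e|=|u^0|\ge0.9\eta b-0.011\ge\eta b/2\ge R/(200M).$$

Before that step, all other coordinates together had norm at most $2$. By (5) and (H1), they move by at most

$$1.1\,b\Big(|\xi_N|+\sum_{j\ge1}A\ell_j\sqrt{D_j}\Big)\le b\,(0.022\eta+CK^{-3/2})\le\eta b/40.$$

Their final norm is therefore at most $2+\eta b/40\le\eta b/16\le|s_e|/8$. The components $u_i$ with $i>e$ are still zero. So the final point is ready for epoch $e+1$. ∎

## 4. One function for all stepsize sequences

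Call step $k$ a *push* if $b_k\ge1$. List the pushes as $k_1<k_2<\cdots$, put $k_0=0$, and let

$$\tau_p=\sum_{k_{p-1}<k<k_p}b_k .$$

Call push $p$ a *candidate* if $b_{k_p}\ge R$ and $\tau_p\le M$. Let $G$ be the number of candidates, and let

$$W=\sum_{k=1}^n\min\{b_k,\,b_k^{2/3}\}.$$

**Proposition 5.** For every $n$ there are a finite-dimensional function $g$ with the properties in Lemma 3, and a point $x^\circ$ with $0<\|x^\circ\|\le1$, for which the following holds. For all $t\in\mathbb R^n$, GD from $x^\circ$ satisfies

$$2\|x_n\|^2\ge\prod_k(1-t_k)^2.\tag{6}$$

If no $t_k$ equals $1$, it also satisfies

$$\log(2\|x_n\|^2)\ \ge\ 2\sum_k\log|1-t_k|+G-\frac{C\log M}{M^{10}}\,W.\tag{7}$$

*Proof.* Draw a random word whose length is geometric. Let its label lengths be independent and geometric, and its label entries uniform. Explicitly, a word with label lengths $r_1,\dots,r_E$ has probability

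$$\pi(\omega)=\frac12\prod_{e=1}^E\Big(2^{-r_e-2}\prod_{j=1}^{r_e}D_j^{-1}\Big).$$

Let $g$ be the orthogonal sum of the $g_\omega$ over the finitely many words with $E\le n$ and all $r_e\le n$. In summand $\omega$, let $x^\circ$ have $s_0=\sqrt{\pi(\omega)}$ and all other coordinates zero.

GD acts separately on the summands. The empty word has weight $\frac12$ and $\Pi_\omega=0$, which proves (6). To prove (7), we find one suitable word for the given $t$.

*Selecting the pushes.* Put $T_p=\tau_p+b_{k_p}$. Since $b_{k_p}\ge1$, we have $T_p^{2/3}\le b_{k_p}^{2/3}+\tau_p$. Hence

$$\sum_pT_p^{2/3}\le W.\tag{8}$$

Call a candidate $p$ *good* if $T_{p-j}\le K^j$ for all $1\le j<p$. By (8), the number of candidates that are not good is at most

$$\sum_{j\ge1}\#\{i:T_i>K^j\}\le W\sum_{j\ge1}M^{-10j}\le 2W/M^{10}.\tag{9}$$

*Choosing the word.* End an epoch at each good push. Consider an epoch ending at the good push $p$. Let $p'$ be the preceding good push, or $0$ if there is none, and put

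$$U=\sum_{p'<i<p}T_i\ \le\ 2K^{p-p'-1}.$$

If $p=p'+1$, take $r=0$. Otherwise, let $r\ge1$ be least with $U\le2K^r$. In both cases $r\le p-p'-1$.

Apply Lemma 4 with $N_j=k_{p-j}-k_{p'}$ for $0\le j\le r$. Conditions (a) and (b) hold because $p$ is a candidate. For $j<r$, the sum in (c) is

$$\tau_p+T_{p-1}+\dots+T_{p-j}\le M+2K^j\le3K^j.$$

For $j=r\ge1$, it is $\tau_p+U\le3K^r$.

The resulting labels form a word $\omega$ that occurs in $g$. Its initial point is ready for epoch $1$, so Lemma 4 applies to each epoch in turn. After the last epoch, the point lies where $\Pi_\omega$ vanishes locally, and (3) leaves it fixed. Therefore

$$2\|x_n\|^2\ge\prod_k(1-t_k)^2\prod_{e=1}^E\Gamma(r_e),\qquad \Gamma(r)=\Big(\frac R{200M}\Big)^2\,2^{-r-2}\prod_{j=1}^rD_j^{-1}.$$

*The gain exceeds the cost.* For $r\le1$ we have $\Gamma(r)\ge cM^{16}/K=cM$, so $\log\Gamma(r)\ge1$. For $r\ge2$ we have $\log\Gamma(r)\ge1-Cr^2\log M$.

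An epoch whose label has length $r\ge2$ satisfies

$$\sum_{p'<i<p}T_i^{2/3}\ge U^{2/3}>M^{10(r-1)}.$$

By (8), there are at most $W/M^{10(r-1)}$ such epochs. Summing over $r$ gives

$$\sum_e\log\Gamma(r_e)\ge E-\frac{C\log M}{M^{10}}W.$$

Finally, (9) gives $E\ge G-2W/M^{10}$. This proves (7). ∎

## 5. Averaging over curvatures

Fix $0<\mu\le\frac14$ and $h\in\mathbb R^n$. Put $a=\frac12+\delta$, and let

$$d\nu=\lambda^{-1-a}\,d\lambda\quad\text{on }[\mu,1].$$

GD on $\lambda g$ with steps $h_k$ is GD on $g$ with steps $t_k=\lambda h_k$. So $b_k$, $G$ and $W$ become functions of $\lambda$. We ignore the finitely many $\lambda$ for which some $t_k=1$.

Let $w_k=\min\{|h_k|,1/\mu\}^a$ and $S=\sum_kw_k$. Call step $k$ *interior* if $2\le h_k\le1/(2\mu)$. Write $S=S_{\rm in}+S_{\rm out}$ for the split into interior and remaining steps.

**Lemma 6.** There is a constant $C_\delta$, depending only on $\delta$, such that

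$$\int\sum_k\log|1-\lambda h_k|\,d\nu\ \ge\ cS_{\rm out}-C\delta S-C_\delta n,\tag{10}$$

$$\int W\,d\nu\ \le\ \frac{C\log Q}{Q}\,S,\tag{11}$$

$$\int G\,d\nu\ \ge\ \frac c{QR}\Big(S_{\rm in}-\frac{C\log Q}M\,S\Big).\tag{12}$$

*Proof of (10).* For a single step $h$, put $\hat h=\min\{|h|,1/\mu\}$, $w=\hat h^a$, and $\Lambda(h)=\int\log|1-\lambda h|\,d\nu$. There are three cases.

If $|h|<2$, then $\Lambda(h)\ge-C$ and $w\le2$.

If $h\le-2$ or $h\ge2/\mu$, the integrand is nonnegative. It is at least $\log2$ for $\lambda\ge3/\hat h$. Hence $\Lambda(h)\ge cw-C$.

If $2\le h<2/\mu$, then $w\le h^a\le2w$. We use the identity

$$I:=\int_0^\infty\log|1-t|\,t^{-1-a}\,dt=\frac\pi a\cot(\pi a)\ \ge\ -C\delta .$$

It follows by integration by parts from Euler's formula $\mathrm{PV}\!\int_0^\infty t^{s-1}(1-t)^{-1}dt=\pi\cot\pi s$, with $s=1-a$. Now

$$\Lambda(h)=h^aI-h^a\int_0^{\mu h}\frac{\log|1-t|}{t^{1+a}}\,dt-\int_1^\infty\frac{\log(\lambda h-1)}{\lambda^{1+a}}\,d\lambda .$$

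The first integral is nonpositive because $\mu h<2$. If the step is not interior, then $\mu h>\frac12$, and this integral is at most $-\int_0^{1/2}t^{-a}dt\le-\frac12$. The last integral is at most $C\log h\le\delta w+C_\delta$.

Summing over all steps gives (10).

*Proof of (11).* Again consider a single step $h$, with $t=\lambda h$. If $t\notin[\frac12,2]$, then $b\le2\min\{|t|,1\}/Q$. This range contributes at most $Cw/Q$.

The range $t\in[\frac12,2]$ occurs only if $0<h\le2/\mu$. There $b\le2/(Q|t-1|)$, so this range contributes at most

$$Ch^a\Big(\int_0^{1/Q}(Qu)^{-2/3}\,du+\int_{1/Q}^1\frac{du}{Qu}\Big)\le\frac{C\log Q}Q\,w .$$

*Proof of (12).* For an interior step $k$, define

$$I_k=\Big\{\lambda:|\lambda h_k-1|\le\frac1{2QR}\Big\}\ \subset\ I_k'=\Big\{\lambda:|\lambda h_k-1|\le\frac1{8Q}\Big\}\ \subset\ [\mu,1].$$

We have $b_k\ge R$ on $I_k$ and $b_k\ge4$ on $I_k'$. Also $\nu(I_k)\ge cw_k/(QR)$ and $\nu(I_k')\ge cw_k/Q$.

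Call $k$ *regular* if it is a candidate for every $\lambda\in I_k$, and *irregular* otherwise. Each regular step contributes at least $cw_k/(QR)$ to $\int G\,d\nu$. It remains to bound the total weight of the irregular steps.

If $k$ is irregular, there are $\lambda^*\in I_k$ and a run $J_k$ of consecutive steps ending at $k-1$ such that

$$b_i(\lambda^*)<1\quad(i\in J_k),\qquad \sum_{i\in J_k}b_i(\lambda^*)>M.$$

Let $\lambda\in I_k'$, so that $|\lambda/\lambda^*-1|\le1/(4Q)$. For $i\in J_k$, the inequality $b_i(\lambda^*)<1$ gives

$$|\lambda h_i-\lambda^*h_i|\le\frac{|\lambda^*h_i|}{4Q}\le\frac14|\lambda^*h_i-1|.$$

It follows that $\frac12b_i(\lambda^*)\le b_i(\lambda)\le2b_i(\lambda^*)<2$. In particular, the run $J_k$ contributes at least $M/2$ to $W(\lambda)$.

Now fix $\lambda$, and let $k'<k$ be irregular steps with $\lambda\in I'_{k'}\cap I'_k$. Since $b_{k'}(\lambda)\ge4$, we have $k'\notin J_k$. So $J_k$ lies after $k'$, while $J_{k'}$ lies before it. The runs are therefore disjoint, and

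$$\#\{k\text{ irregular}:\lambda\in I_k'\}\le 2W(\lambda)/M.$$

Integrating and applying (11) gives $\sum_{k\text{ irregular}}w_k\le C(\log Q)S/M$. This proves (12). ∎

## 6. Proof of the main results

*Proof of Theorem 1.* Let $\mu=3/\kappa$, and take $g$ and $x^\circ$ from Proposition 5. Let $X(h,\lambda)$ be the value of $\|x_n\|^2$ for GD on $\lambda g$, started at $x^\circ$ with steps $h$.

Combine (7) with Lemma 6. Since $QR=M^{84}$, $QM^{10}=M^{85}$ and $\delta=M^{-85}$, we get

$$\int\log(2X)\,d\nu\ \ge\ cS_{\rm out}+\frac c{M^{84}}S_{\rm in}-\frac{C\log^2M}{M^{85}}S-2C_\delta n .$$

Fix $M$ large enough that all earlier estimates hold and the first three terms have a nonnegative sum. This fixes $\delta$.

Let $\bar\nu$ be $\nu$ normalized to a probability measure. Since $\nu([\mu,1])\ge\mu^{-a}/2$, Jensen's inequality gives

$$\int X(h,\lambda)\,d\bar\nu\ \ge\ \frac Z2\quad\text{for all }h\in\mathbb R^n,\qquad Z:=\exp(-4C_\delta n\mu^a)\le1.\tag{13}$$

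We next replace $\bar\nu$ by a finitely supported measure. Let $\nu_1$ be uniform on $n+1$ distinct points of $[\mu,1]$. Put $P_h(\lambda)=\prod_k(1-\lambda h_k)$ and

$$\mathcal B=\Big\{h\in\mathbb R^n:\int P_h^2\,d\nu_1\le1\Big\}.$$

On $\mathcal B$, interpolation bounds the coefficients of $P_h$. The $h_k$ are the roots of the monic polynomial $z^nP_h(1/z)$, so they are bounded too. Thus $\mathcal B$ is compact.

Outside $\mathcal B$, (6) gives $\int X\,d\nu_1\ge\frac12$. On $\mathcal B\times[\mu,1]$, the function $X$ is uniformly continuous. A fine enough discretization $\nu_2$ of $\bar\nu$ therefore satisfies $\int X\,d\nu_2\ge Z/4$ for all $h\in\mathcal B$, by (13).

Let $\lambda_i$ and $p_i$ be the atoms and masses of $(\nu_1+\nu_2)/2$. Then

$$\sum_ip_iX(h,\lambda_i)\ge Z/8\qquad\text{for all }h\in\mathbb R^n.$$

Let $f$ be the orthogonal sum of the functions $\frac23\lambda_ig$. It is $1$-smooth and $\mu/3=1/\kappa$-strongly convex, and it is minimized at $0$. Start GD from $(\sqrt{p_i}\,x^\circ)_i$. By homogeneity, every stepsize sequence $h$ gives

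$$\|x_n\|^2=\sum_ip_iX(\tfrac23h,\lambda_i)\ge Z/8.$$

The starting point has norm at most $1$, so rescaling it to unit norm cannot decrease $\|x_n\|$. The theorem follows with $C_0=12C_\delta$. ∎

*Proof of Corollary 2.* For (a), take $\kappa=12n^{1/a}$. Appending zero steps shows that the bound of Theorem 1 holds for every $x_k$ with $k\le n$. By strong convexity,

$$f(x_k)-\min f\ge\frac{\|x_k\|^2}{2\kappa}\ge\frac{e^{-C_0}}{192}\,n^{-1/a}.$$

Since $1/a\le2-\delta$, this proves (a).

For (b), take the orthogonal sum over all $n$ of the functions constructed for Theorem 1. Each lies between $0$ and $\|\cdot\|^2/2$, so the sum is finite on $\ell^2$. It has the same smoothness and strong convexity constants. Scale the $n$th starting point by $(n(n+1))^{-1/2}$. Then, for every $n$ and every stepsize sequence,

$$\|x_n\|^2\ge\frac{\exp(-C_0n\kappa^{-a})}{8n(n+1)} .$$

Taking $n$th roots proves (b). ∎

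Together with the silver upper bound, this places the best dimension-free convergence exponent of any stepsize rule in $[\log_2(1+\sqrt2),\,2-\delta]$. Whether adaptivity or randomness can beat the silver exponent remains open.

## References

1. K. Zhang, A. Koppel, H. Zhu, T. Başar. *Global convergence of policy gradient methods to (almost) locally optimal policies.* arXiv:1906.08383.
2. H. Daneshmand, J. Kohler, A. Lucchi, T. Hofmann. *Escaping saddles with stochastic gradients.* ICML, 2018.
3. Y. Nesterov. *A method of solving a convex programming problem with convergence rate $O(1/k^2)$.* Soviet Math. Dokl. 27, 1983.
4. A. Nemirovsky, D. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.
5. D. Young. *On Richardson's method for solving linear systems with positive definite matrices.* J. Math. and Physics 32, 1953.
6. J. Altschuler, P. Parrilo. *Acceleration by stepsize hedging*, parts I and II. arXiv:2309.07879; Math. Program. 213, 2025.
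7. B. Grimmer, K. Shu, A. L. Wang. *Accelerated gradient descent via long steps.* arXiv:2309.09961.
8. J. Ma, Y. Chen. *A lower bound for stepsize-based acceleration of gradient descent.* arXiv:2608.10418.
9. Y. Ye, K. Liu. *Silver rate is (almost) optimal for gradient descent.* arXiv:2609.09152. For the strongly convex case: K. Liu, Y. Ye, arXiv:2609.26873.
10. Y. Jeong, Y. Hong. *Silver rate is sharp for gradient descent.* arXiv:2611.30100.
11. J. Altschuler, P. Parrilo. *Acceleration by random stepsizes: hedging, equalization, and the arcsine stepsize schedule.* arXiv:2412.05790.
12. C. He, X. Jiang. *Gradient descent achieves $\mathcal O(\varepsilon^{-7/4})$ convergence.* arXiv:2611.31917. Y. Liu, Z. Zeng, J. Zhang. *Near optimal pure stepsize adaptation acceleration for gradient descent on nonconvex optimization.* arXiv:2611.33931.
13. Y. Carmon, J. Duchi, O. Hinder, A. Sidford. *Lower bounds for finding stationary points I.* Math. Program. 184, 2020.
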